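\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}

\newcommand{\bd}{\mathbb D}
\newcommand{\bh}{\mathbb H}
\newcommand{\bz}{\mathbb Z}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\vp}{\varphi}
\newcommand{\ai}{\hat\imath}

\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\QC}{QC}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Question}[Thm]{Question}

\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[Quasiconformal homogeneity and congruence subgroups]{A short proof of the quasiconformal homogeneity bound for Torelli and congruence subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Vlamis proved that the quasiconformal homogeneity constant of a closed hyperbolic surface, taken with respect to the Torelli group or a congruence subgroup of level at least three, is bounded away from $1$ independently of the surface. We give a short elementary proof that treats all genera at once and yields the explicit bound $\sqrt{3/2}$. The main step is a winding number argument: if a curve crosses its image under an element of one of these groups, then it crosses its first or second image at least three times.
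\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be an oriented hyperbolic surface. Write $\QC(X)$ for its group of (orientation-preserving) quasiconformal homeomorphisms and $K_f$ for the dilatation of $f\in\QC(X)$. One calls $X$ {\it $K$-quasiconformally homogeneous} if any point of $X$ can be sent to any other by a map with $K_f\leq K$. In dimensions three and higher, Bonfert-Taylor, Canary, Martin, and Taylor \cite{bcmt} showed that such a $K$ cannot be close to $1$ unless the manifold is hyperbolic space itself. Their work leads to the following problem.

\begin{Question}\label{q}
Are the homogeneity constants of hyperbolic surfaces other than $\bh^2$ bounded away from $1$?
\end{Question}

From now on $X$ is closed. Vlamis \cite{vlamis} studied Question \ref{q} with the maps confined to a subgroup $\Gamma$ of the mapping class group $\Mod(X)$. Set
$$\Gamma_K=\{f\in\QC(X)\colon [f]\in\Gamma \text{ and } K_f\leq K\}.$$
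The surface $X$ is {\it $\Gamma_K$-homogeneous} if for all $x,y\in X$ there is an $f\in\Gamma_K$ with $f(x)=y$.

\bigskip

\noindent{\bf Torelli and Congruence Subgroups.}
The {\it Torelli group} $\cI(X)$ consists of the mapping classes acting trivially on $H_1(X,\bz)$, and the {\it level $r$ congruence subgroup} $\Mod(X)[r]$ consists of those acting trivially on $H_1(X,\bz/r\bz)$. The main theorem of \cite{vlamis}, Theorem 1.2 there, gives a universal lower bound $K_T>1$ for homogeneity with respect to these groups when $r\geq3$. We reprove it with an explicit constant.

\begin{Thm}\label{main}
Let $X$ be a closed hyperbolic surface, and let $\Gamma$ be either $\cI(X)$ or $\Mod(X)[r]$ with $r\geq3$. If $X$ is $\Gamma_K$-homogeneous, then
$$K\geq\sqrt{3/2}=1.2247\ldots.$$
\end{Thm}

The proof follows a shortest closed geodesic $c$. If $K$ is small, homogeneity supplies an $h\in\Gamma_{K^2}$ such that $h(c)$ crosses $c$. The condition on homology then forces two of the curves $h^{-1}(c)$, $c$, $h(c)$ to cross at least three times. But two geodesics that cross three times have total length at least three times that of $c$, so $2K^2\geq3$.

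\subsection*{Related Results in the Literature.}

The Torelli case of the theorem was found independently by Greenfield \cite{greenfield}, who asked for a numerical value of $K_T$. Both earlier proofs rest on the argument of Farb, Leininger, and Margalit \cite{flm} bounding pseudo-Anosov dilatations from below. That argument has separate lemmas for separating and nonseparating curves, and in its hardest case it builds a second curve by surgery and starts over with that curve. Vlamis combines it with the stability of quasi-geodesics and Gromov's systolic inequality to get $\log K>0.197$ in large genus, and then covers the remaining genera with a geometric limit result from \cite{bbc}. Greenfield combines it with an area estimate, the growth of the injectivity radius as $K\to1$, and an estimate for right-angled hexagons.

Here the case analysis of \cite{flm} is replaced by the single Lemma \ref{lem:double}, which applies to separating and nonseparating curves alike. No systolic inequality, area estimate, or limiting argument is needed. Since $\log\sqrt{3/2}>0.2$, the resulting bound is also slightly better than the large genus bound of \cite{vlamis}.

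Several ingredients are borrowed. The idea of following a shortest curve under a map and its square comes from \cite{flm}, and Lemma \ref{lem:three} is a variant of the surgery estimate there. The two subsurfaces found at the start of the proof of Lemma \ref{lem:double} appear, for integral homology, in \cite[Lemma 2.4]{flm}. The winding function in that proof is a standard device, called the overlap function in \cite{irmer}, and the way it doubles under iteration is modeled on the additivity of the Johnson homomorphism \cite{johnson}. The use of an ideal triangle to make geodesics cross (Lemma \ref{lem:cross}) is due to Kwakkel and Markovic \cite[\S3.1]{km}, who answered Question \ref{q} in genus zero. Lemma \ref{lem:arc} is a special case of the distortion theorem of Hersch and Pfluger \cite{hp}.

\section{Background}

For a simple closed geodesic $c$ in $X$ and a homeomorphism or mapping class $f$, let $f_*c$ be the simple closed geodesic homotopic to $f(c)$. We write $\ell(c)$ for the length of $c$, and $\ell(X)$ for the least length of a homotopically nontrivial loop in $X$. The latter is attained by a simple closed geodesic.

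\subsection{Quasiconformal Geometry}

A $K$-quasiconformal map changes the modulus of a quadrilateral or an annulus by a factor of at most $K$, and a quasiconformal homeomorphism of the unit disk $\bd$ extends to a homeomorphism of $\overline\bd$ (see \cite{lehto}). The annular cover of $X$ associated to $c$ has modulus $\pi/\ell(c)$. Lifting $f\in\QC(X)$ to annular covers therefore gives Wolpert's inequality \cite[Lemma 12.5]{fm}:
\begin{equation}\label{eq:wolpert}
\ell(f_*c)\leq K_f\,\ell(c).
\end{equation}
Quadrilaterals give the one other estimate we need.

\begin{Lem}\label{lem:arc}
Let $F\colon\bd\to\bd$ be a $K$-quasiconformal homeomorphism with $F(0)=0$. If $F$ maps half of the unit circle into an arc of length $2\pi/3$, then $K>5/4$.
\end{Lem}

\begin{proof}
For $0<t<\pi/2$, let $Q(t)$ be the quadrilateral formed by $\bd$ with vertices $\pm e^{\pm it}$. The Schwarz--Christoffel map $\int(z^4-2z^2\cos2t+1)^{-1/2}\,dz$ takes $Q(t)$ to a rectangle with sides $\cK(\cos t)$ and $\cK(\sin t)$, where $\cK$ is the complete elliptic integral of the first kind. So the modulus $M(t)=\cK(\cos t)/\cK(\sin t)$ is decreasing, with $M(\pi/4)=1$ and $M(\pi/6)=1.279\ldots$.

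After composing with rotations, $F$ maps the arc $|\arg z|\leq\pi/2$ onto an arc $|\arg z|\leq2t$ with $t\leq\pi/6$. Its lift $z\mapsto\sqrt{F(z^2)}$ is a $K$-quasiconformal homeomorphism of $\bd$ taking $Q(\pi/4)$ to $Q(t)$. Hence $K\geq M(t)\geq M(\pi/6)>5/4$.
\end{proof}

\subsection{Intersections of Geodesics}

Let $i(a,b)$ be the geometric intersection number of two simple closed geodesics. It equals $|a\cap b|$ if $a\neq b$ and $0$ if $a=b$, and it is invariant under $\Mod(X)$. If $c$ is oriented and $\sigma$ is a loop, or a path with endpoints off $c$, then $\ai(\sigma,c)$ denotes the number of times $\sigma$ crosses $c$ from right to left minus the number of times it crosses from left to right. We use three standard facts.

\begin{enumerate}
\item[(A)] Two different geodesic arcs with the same endpoints form a homotopically nontrivial loop, because two points of $\bh^2$ are joined by only one geodesic.

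\item[(B)] Given distinct simple closed geodesics $a$ and $c$, every $\vp\in\Mod(X)$ has a representative $h$ with $h(a)=\vp_*a$ and $h(c)=\vp_*c$. This holds because a pair of non-isotopic curves in minimal position is determined up to ambient isotopy by the isotopy classes of the two curves \cite[Lemma 2.9]{fm}.

\item[(C)] If $i(a,b)$ is $1$ or $2$ and $p\in a\cap b$, then every edge of the graph $a\cup b$ ends at $p$, so every complementary region has a corner at $p$. Consequently, if $i(a,b)\leq2$, any two points off $a\cup b$ are joined by a path crossing each of $a$ and $b$ at most once. (If the curves cross, travel by way of the corners at $p$. If not, use a path that visits each region at most once.)
\end{enumerate}

\begin{Lem}\label{lem:three}
If $i(a,b)\geq3$, then $\ell(a)+\ell(b)\geq3\ell(X)$.
\end{Lem}

\begin{proof}
Three points of $a\cap b$ cut each of $a$ and $b$ into three arcs, one for each pair of points. Matching the arcs with the same endpoints gives three loops of total length $\ell(a)+\ell(b)$. Each is homotopically nontrivial by (A).
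\end{proof}

\section{Torelli Groups and Congruence Subgroups}

Homogeneity enters only through the first lemma, which holds for any subgroup $\Gamma\leq\Mod(X)$.

\begin{Lem}\label{lem:cross}
Suppose $X$ is $\Gamma_K$-homogeneous with $K\leq5/4$. For every simple closed geodesic $c$ there is an $h\in\Gamma_{K^2}$ with $i(c,h_*c)>0$.
\end{Lem}

\begin{proof}
It is enough to find $f,g\in\Gamma_K$ with $i(f_*c,g_*c)>0$, for then $h=f^{-1}\circ g$ works. Suppose there are none. Then the geodesics $f_*c$ with $f\in\Gamma_K$ are pairwise disjoint or equal, and hence finite in number. Their lifts cut the universal cover into convex regions bounded by complete geodesics. Such a region has at least three ideal points, so it contains an open ideal triangle $T$.

Choose a holomorphic covering $\pi\colon\bd\to X$ for which the vertices of $T$ are the cube roots of unity. Choose another, $\pi'\colon\bd\to X$, that maps the diameter $(-1,1)$ onto $c$. By homogeneity, some $f\in\Gamma_K$ takes $\pi'(0)$ to $\pi(0)$. Lift it to a $K$-quasiconformal homeomorphism $F$ of $\bd$ with $\pi\circ F=f\circ\pi'$ and $F(0)=0$.

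The geodesic from $F(-1)$ to $F(1)$ is a lift of $f_*c$ under $\pi$, so it misses $T$. It therefore lies in one of the three closed half-planes making up $\bd\smallsetminus T$, and its endpoints lie in a closed arc of length $2\pi/3$. Thus $F$ maps the upper or lower half of the unit circle into that arc, contradicting Lemma \ref{lem:arc}.
\end{proof}

The second lemma is purely topological. A model for its proof is a pair of overlapping counterclockwise circles in the plane, with a handle attached in each of the two crescents. The difference of the two winding numbers is $1$ on one crescent and $-1$ on the other. Neither handle can be moved off itself, so these values double when the map is applied twice.

\begin{Lem}\label{lem:double}
Let $\vp\in\Mod(X)[r]$ with $r\geq3$, and let $c$ be a simple closed geodesic. If $0<i(c,\vp_*c)\leq2$, then $i(\vp^{-1}_*c,\vp_*c)\geq3$.
\end{Lem}

\begin{proof}
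Put $a=\vp^{-1}_*c$ and $b=\vp_*c$. By (B), we may represent $\vp$ by a homeomorphism $h$ with $h(a)=c$ and $h(c)=b$. Orient $c$, and use $h$ to orient $a$ and $b$. The curves $b$ and $c$ are homologous modulo $r$. In particular $\ai(b,c)\equiv0 \pmod r$, so they cannot cross just once. They therefore meet in exactly two points $p$ and $q$, and $b\cup c$ consists of four arcs joining $p$ to $q$.

Since $\ai(\sigma,b)\equiv\ai(\sigma,c)\pmod r$ for every loop $\sigma$, there is a locally constant function $w\colon X\smallsetminus(b\cup c)\to\bz/r\bz$ such that
\begin{equation}\label{eq:w}
w(y)-w(x)=\ai(\sigma,b)-\ai(\sigma,c)
\end{equation}
for every path $\sigma$ from $x$ to $y$. After adding a constant, the values of $w$ on the four corners at $p$ are $1,0,-1,0$ in cyclic order. By (C), $w$ takes no other values. As $r\geq3$, these three residues are distinct, and we regard them as the integers $-1,0,1$. Two of the four arcs have the values $0$ and $1$ on their sides, and the other two have the values $0$ and $-1$. Then \eqref{eq:w} holds over $\bz$: for a path making a single crossing, its two sides are congruent modulo $r$ and lie in $\{1,-1\}$, so they are equal.

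Let $A_\pm=\{w=\pm1\}$. Each of these two sets occupies exactly one corner at $p$, so it is a single region. Its boundary is the simple closed curve formed by the two arcs adjacent to that corner. By (A) this curve does not bound a disk, so $A_\pm$ has positive genus and contains closed curves $\alpha,\beta$ with $\ai(\alpha,\beta)=1$. Since $\ai(h(\alpha),\beta)\equiv1\pmod r$, the curve $h(\alpha)$ meets $\beta$. Hence there are points $x_+$ and $x_-$ with
$$x_+,\,h(x_+)\in A_+\qquad\text{and}\qquad x_-,\,h(x_-)\in A_-.$$
These points lie off $b\cup c$ and off $h^{-1}(b\cup c)=c\cup a$.

Let $\sigma$ be any path from $x_-$ to $x_+$. Both $\sigma$ and $h(\sigma)$ run from $A_-$ to $A_+$, so \eqref{eq:w} gives
\begin{align*}
2&=\ai(\sigma,b)-\ai(\sigma,c),\\
2&=\ai(h(\sigma),b)-\ai(h(\sigma),c)=\ai(\sigma,c)-\ai(\sigma,a).
\end{align*}
Adding, we find $\ai(\sigma,b)-\ai(\sigma,a)=4$. So no path from $x_-$ to $x_+$ crosses each of $a$ and $b$ at most once, and (C) shows that $i(a,b)\geq3$.
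\end{proof}

\noindent
{\bf Theorem \ref{main}}
{\it Let $X$ be a closed hyperbolic surface, and let $\Gamma$ be either $\cI(X)$ or $\Mod(X)[r]$ with $r\geq3$. If $X$ is $\Gamma_K$-homogeneous, then $K\geq\sqrt{3/2}$.}

\begin{proof}
Since $\cI(X)\leq\Mod(X)[3]$, we may assume $\Gamma=\Mod(X)[r]$. Since $5/4>\sqrt{3/2}$, we may also assume $K\leq5/4$. Let $c$ be a simple closed geodesic of length $\ell(X)$. Lemma \ref{lem:cross} provides $h\in\Gamma_{K^2}$ with $i(c,h_*c)>0$. By Lemma \ref{lem:double}, two of the geodesics
$$h^{-1}_*c,\qquad c,\qquad h_*c$$
have intersection number at least three. Each has length at most $K^2\ell(X)$ by \eqref{eq:wolpert}. Lemma \ref{lem:three} now gives $2K^2\ell(X)\geq3\ell(X)$.
\end{proof}

\begin{Rem}
The value of the elliptic integral in Lemma \ref{lem:arc} matters only for the numerical constant. For the existence of some $K_T>1$, it is enough to know that $M(\pi/6)>M(\pi/4)$. The hypothesis $r\geq3$ is used to tell $1$ from $-1$ in Lemma \ref{lem:double}, and the argument says nothing about $r=2$.
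\end{Rem}

\end{document}
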